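\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sharp bounds for the number of divisors of sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A,B\subseteq\{1,\dots,N\}$ satisfy $|A||B|=\alpha^2N^2\ge N^{1+\eps}$. Then the sums $a+b$ have $\gg_\eps\log N/\log\log(16/\alpha)$ divisors on average. This is best possible, and it settles a problem left open by S\'ark\"ozy and Stewart.
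\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\tau$ be the divisor function. For nonempty subsets $A,B$ of $[N]=\{1,\dots,N\}$ put
\[ T(A,B):=\frac{1}{|A||B|}\sum_{a\in A}\sum_{b\in B}\tau(a+b),\]
and let $M(N,\alpha)$ be the least value of $T(A,B)$ subject to $|A||B|\ge\alpha^2N^2$. We determine the size of this minimum.

\begin{theorem}\label{thm:main}
Let $\eps>0$. Uniformly for $N\ge3$ and $N^{-1/2+\eps}\le\alpha\le1$,
\[ M(N,\alpha)\asymp_\eps\frac{\log N}{\log\log(16/\alpha)}.\]
If $\alpha\to0$ and $\log(1/\alpha)/\log N\to0$ then, with $\gamma$ denoting Euler's constant,
\[ M(N,\alpha)=(e^{-\gamma}+o(1))\frac{\log N}{\log\log(1/\alpha)}.\]
\end{theorem}

\begin{remarks}
The examples giving the upper bounds have $|A|=|B|$, so the theorem is unchanged if the constraint is replaced by $\min(|A|,|B|)\ge\alpha N$. With the constraint as stated, the exponent $-1/2$ cannot be lowered (Proposition~\ref{prop:limits}). We prove the corresponding results for all the divisor functions $\tau_k$ in Section~\ref{sec:complete}.
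\end{remarks}

\subsection{History}
If $A$ and $B$ are dense, one expects the sums $a+b$ to factorise much as typical integers do. Erd\H{o}s, Maier and S\'ark\"ozy \cite{EMS} proved an Erd\H{o}s--Kac theorem for such sums. It was refined by Elliott and S\'ark\"ozy \cite{ES} and by Tenenbaum \cite{Ten}.

These results do not give the order of $T(A,B)$, because the mean value of $\tau$ comes from a sparse set of integers with about twice the usual number of prime factors. S\'ark\"ozy and Stewart \cite{SS} took up this question in 1994. For large $N$, and sets with $\min(|A|,|B|)>\alpha N$ where $\exp(-c\sqrt{\log N})<\alpha<1/8$, they proved
\[ T(A,B)\gg\frac{\log N}{(\log(1/\alpha))^5\log\log(1/\alpha)}.\]
They also constructed sets of this size with
\[ T(A,B)\ll\frac{\log N}{\log\log(1/\alpha)}.\]
The true dependence on $\alpha$ was left open, though they expected the construction to be nearer the truth. Theorem~\ref{thm:main} shows that it has the correct order, identifies the leading constant, and allows $\alpha$ to be polynomially small.

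More recently, de la Bret\`eche and Granville \cite[Theorem~6]{BG} gave an asymptotic formula for averages of bounded multiplicative functions over sums $a+b$. In it, only the small primes are sensitive to the choice of $A$ and $B$. Their error term is useful when $\alpha$ exceeds a negative power of $\log N$.

\subsection{Equidistribution to rough moduli}
Call a positive integer \emph{$z$-rough} if it has no prime factor $p\le z$, and let $\mc{R}(z,D)$ be the set of squarefree $z$-rough integers $d\le D$. Given $A$, put
\begin{equation}\label{eq:rho}
\rho_d(b):=\frac{d}{|A|}\#\{a\in A:d\mid a+b\}.
\end{equation}
Thus $(1-\rho_d(b))_+$ is the proportion by which the class $-b\pmod d$ falls short of its expected share of $A$. The lower bounds in Theorem~\ref{thm:main} come from the following estimate for this shortfall.

\begin{theorem}\label{thm:equi}
Let $\kappa\ge1$ and $N\ge3$ be integers, and let $N^{-1/2}<\alpha\le1$. Define $L$ and $\delta$ by
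\begin{equation}\label{eq:params}
L:=\log(16/\alpha),\qquad N^{\delta}:=\alpha^2N.
\end{equation}
Let $A,B\subseteq[N]$ satisfy $|A|\ge|B|$ and $|A||B|\ge\alpha^2N^2$. If $2\le z\le D\le N^\delta\exp(-(\log N)^{2/3})$, then
\begin{equation}\label{eq:equi}
\sum_{d\in\mc{R}(z,D)}\frac{\kappa^{\omega(d)}}{d}\,\E_{b\in B}(1-\rho_d(b))_+\ll_\kappa\Big(\frac{\log D}{\log z}\Big)^{\kappa}\Big(\frac1\delta\Big(\frac{L}{z^\delta}\Big)^{1/2}+\frac1{\log N}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The trivial bound for the left side is $O_\kappa((\log D/\log z)^\kappa)$. For fixed $\delta$, therefore, almost every $z$-rough modulus behaves well once $z$ is somewhat larger than $L^{1/\delta}$. A direct application of the large sieve would need $z$ to be a power of $1/\alpha$.
\end{remark}

The proof has two parts. The first is a level $1$ inequality for prime moduli, Proposition~\ref{prop:level1}. It uses H\"older's inequality and a comparison between high moments on an interval and on $\prod_p\Z/p\Z$. This is the technique of the arithmetic level $d$ inequality of Green and Sawhney \cite[Theorem~1.2]{GS}, and in degree $1$ it is close to the dual of Elliott's high-power Tur\'an--Kubilius inequality \cite{Ell}. The theorem in \cite{GS} applies to moduli up to $N^{1/(32\log(1/\alpha))}$, and it has a density increment as an alternative conclusion. We need much larger moduli, and so we make the comparison using the large sieve. No alternative conclusion arises here, because a shortfall is always at most $1$, however concentrated $A$ may be.

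The second part reaches composite moduli by exposing their prime factors in increasing order. At each step we apply the level $1$ inequality inside the residue classes already exposed, and we discard the classes in which $A$ has become too thin. A similar order of exposure appears in Hough's work on covering systems \cite{Hough}.

\subsection{Structure of the paper}
Section~\ref{sec:inputs} collects the standard estimates that we use. The level $1$ inequality is proved in Section~\ref{sec:level1}, and Theorem~\ref{thm:equi} in Section~\ref{sec:equi}. Section~\ref{sec:rough} evaluates the sums over rough integers which form our main terms. In Section~\ref{sec:complete} we prove lower and upper bounds for averages of $\tau_k$ and deduce Theorem~\ref{thm:main}. Section~\ref{sec:limits} shows that the hypotheses on $|A||B|$ are needed and describes what remains open.

\subsection{Notation}
The letters $p,q$ denote primes. We write $\omega(n)$ for the number of distinct prime factors of $n$, and $\tau_k(n)$ for the number of ordered factorisations of $n$ into $k$ positive integers. We put $x_+=\max(x,0)$ and $e(x)=e^{2\pi ix}$. The symbol $\E_{x\in S}$ denotes the average over a finite nonempty set $S$, and $\E\phi$ is the average of a function $\phi$ on $\Z/p\Z$. Implied constants are absolute unless a dependence is indicated or announced.

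\section{Statement of sieve and moment estimates}\label{sec:inputs}

We use the large sieve of Montgomery and Vaughan \cite{MV} in its dual form.

\begin{lemma}\label{lem:large-sieve}
Let $X,Q\ge1$, and let $I$ be an interval containing at most $X$ integers. Let $c_\xi$ be complex numbers indexed by the rationals $\xi\in\R/\Z$ with denominator at most $Q$. Then
\[ \sum_{n\in I}\Big|\sum_\xi c_\xi e(\xi n)\Big|^2\le(X+Q^2)\sum_\xi|c_\xi|^2.\]
\end{lemma}

For $z\ge2$ put $V(z):=\prod_{p\le z}(1-1/p)$. Mertens' estimates give, for $y\ge z\ge2$,
\begin{equation}\label{eq:mertens}
V(z)=\frac{e^{-\gamma}}{\log z}\Big(1+O\Big(\frac1{\log z}\Big)\Big),\qquad\prod_{z<p\le y}\Big(1+\frac\kappa p\Big)\ll_\kappa\Big(\frac{\log y}{\log z}\Big)^\kappa,\qquad\sum_{p\le y}\frac{\log p}p\ll\log y.
\end{equation}
In particular $V(z)\asymp1/\log z$. We also need a weak form of the fundamental lemma of the sieve; see \cite[Theorem~2.5]{HR}.

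\begin{lemma}\label{lem:fundamental}
For $x\ge z\ge2$, the number $\Phi(x,z)$ of $z$-rough integers $n\le x$ satisfies
\[ \Phi(x,z)=xV(z)\Big(1+O\Big(\frac{(\log z)^2}{(\log x)^2}\Big)\Big).\]
\end{lemma}

The last input is the moment form of Bernstein's inequality. We include its short proof.

\begin{lemma}\label{lem:bernstein}
Let $F$ be a finite sum of independent random variables, each with mean zero and values in $[-1,1]$. Suppose that $\E F^2\le v$. Then $\E F^{2r}\le(4r(v+r))^r$ for every integer $r\ge1$.
\end{lemma}

\begin{proof}
Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E e^{\pm tF}\le e^{t^2v}$ for $0<t\le1$. Also $x^{2r}\le(2r/(et))^{2r}e^{t|x|}$ for all real $x$. Taking $t^2=r/(v+r)$ gives
\[ \E F^{2r}\le2\Big(\frac{4r(v+r)}{e^2}\Big)^re^{r}\le(4r(v+r))^r.\qedhere\]
\end{proof}

\section{A level \texorpdfstring{$1$}{1} inequality for two sets}\label{sec:level1}

In this section $X\ge1$ and $Y\ge2$ are real numbers, $r\ge1$ is an integer, and $\mc{P}$ is a set of primes not exceeding $Y$. We put
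\[ R:=X+Y^{2r}.\]
A set of integers is \emph{admissible} if it is nonempty and lies in an arithmetic progression with at most $X$ terms whose common difference is coprime to every $p\in\mc{P}$.

We first transfer Lemma~\ref{lem:bernstein} to admissible sets.

\begin{lemma}\label{lem:transfer}
For each $p\in\mc{P}$ let $\phi_p:\Z/p\Z\to[0,1]$ be a function, and put $v:=\sum_{p\in\mc{P}}\E\phi_p^2$. If $S$ is admissible then
\[ \Big|\E_{n\in S}\sum_{p\in\mc{P}}(\phi_p(n)-\E\phi_p)\Big|\le2(r(v+r))^{1/2}\Big(\frac{R}{|S|}\Big)^{1/2r}.\]
\end{lemma}

\begin{proof}
The affine map parametrising the progression permutes each $\Z/p\Z$. After composing the $\phi_p$ with this map, we may assume that $S$ lies in an interval $I$ containing at most $X$ integers.

Regard $F:=\sum_{p\in\mc{P}}(\phi_p-\E\phi_p)$ as a function on $G:=\prod_{p\in\mc{P}}\Z/p\Z$, and also as a periodic function on $\Z$. The function $F^r$ is a sum of terms each depending on at most $r$ coordinates. Its Fourier expansion therefore involves only rationals with denominator at most $Y^r$. Lemma~\ref{lem:large-sieve} and Parseval's identity on $G$ give
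\[ \sum_{n\in I}F(n)^{2r}\le R\,\E_{x\in G}F(x)^{2r}.\]
On $G$ the summands of $F$ are independent, so the last average is at most $(4r(v+r))^r$ by Lemma~\ref{lem:bernstein}. The result follows from H\"older's inequality in the form
\[ |\E_{n\in S}F(n)|^{2r}\le|S|^{-1}\sum_{n\in I}F(n)^{2r}.\qedhere\]
\end{proof}

We apply this lemma twice with the same functions $\phi_p$. The first application bounds the shortfalls of one set in mean square. The second shows that another set cannot concentrate on the classes where they occur.

\begin{proposition}\label{prop:level1}
Let $A'$ and $B'$ be admissible. For $p\in\mc{P}$ and $x\in\Z/p\Z$ put
\[ u_p(x):=\frac{p}{|A'|}\#\{a\in A':a+x\equiv0\ (\mathrm{mod}\ p)\}.\]
Then
\[ \sum_{p\in\mc{P}}\E_{b\in B'}(1-u_p(b))_+\le3(rY)^{1/2}\Big(\frac{R}{|A'|}\Big)^{1/2r}+6r\Big(\frac{R^2}{|A'||B'|}\Big)^{1/2r}.\]
\end{proposition}

\begin{proof}
Take $\phi_p:=(1-u_p)_+$, which has values in $[0,1]$. Put $v:=\sum_{p\in\mc{P}}\E\phi_p^2$ and $\lambda:=(R/|A'|)^{1/2r}$, and note that $\lambda\ge1$. We have
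\[ \E_{n\in-A'}\phi_p(n)-\E\phi_p=\E\big(\phi_p\cdot(u_p-1)\big)=-\E\phi_p^2.\]
Lemma~\ref{lem:transfer} with $S=-A'$ therefore gives $v\le2\lambda(r(v+r))^{1/2}$. Adding the inequality $r\le\lambda(r(v+r))^{1/2}$ and rearranging, we obtain
\begin{equation}\label{eq:variance}
v+r\le9\lambda^2r.
\end{equation}
Lemma~\ref{lem:transfer} with $S=B'$, combined with \eqref{eq:variance}, now gives
\[ \sum_{p\in\mc{P}}\E_{b\in B'}\phi_p(b)\le\sum_{p\in\mc{P}}\E\phi_p+6r\lambda\Big(\frac{R}{|B'|}\Big)^{1/2r}.\]
Finally, $\sum_{p\in\mc{P}}\E\phi_p\le(Yv)^{1/2}\le3\lambda(rY)^{1/2}$ by Cauchy--Schwarz and \eqref{eq:variance}.
\end{proof}

\section{Proof of the equidistribution theorem}\label{sec:equi}

We keep the hypotheses and notation of Theorem~\ref{thm:equi}, and we let implied constants depend on $\kappa$. Put
\[ H:=N^\delta=\alpha^2N.\]
Note that $1<H\le N$, that $|A|\ge\alpha N$, and that $2<L\ll\log N$.

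It is convenient to cap the shortfall at $\frac12$. For $x\ge0$ and $d\ge1$ define
\[ \psi(x):=\min\big(\tfrac12,(1-x)_+\big),\qquad\mc{E}(d):=\E_{b\in B}\psi(\rho_d(b)).\]
Then $\mc{E}(1)=0$. Since $(1-x)_+\le2\psi(x)$, it suffices to prove \eqref{eq:equi} with $\mc{E}(d)$ in place of $\E_{b\in B}(1-\rho_d(b))_+$.

\subsection{Adding one prime}
For $p\nmid m$ put
\[ \Delta(m,p):=(\mc{E}(mp)-\mc{E}(m))_+.\]

\begin{lemma}\label{lem:one-prime}
Let $m\ge1$ be an integer and $Y\ge2$ a real number with $mY\le H$. Put $t=t(Y):=\log Y/\log(NY)$. Then
\begin{equation}\label{eq:one-prime}
\frac1Y\sum_{\substack{p\le Y\\p\nmid m}}\Delta(m,p)\ll L^{1/2}\Big(\frac{mY}{H}\Big)^{t/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\Z/m\Z$ let
\[ A_s:=\{a\in A:a\equiv-s\ (\mathrm{mod}\ m)\},\qquad B_s:=\{b\in B:b\equiv s\ (\mathrm{mod}\ m)\}.\]
Then $\rho_m(b)=m|A_s|/|A|$ for $b\in B_s$. Call $s$ \emph{good} if $B_s$ is nonempty and $|A_s|\ge|A|/(2m)$.

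If $b\in B_s$ and $s$ is not good, then $\psi(\rho_m(b))=\frac12\ge\psi(\rho_{mp}(b))$. If $s$ is good, let $u_{s,p}$ be the function $u_p$ of Proposition~\ref{prop:level1} formed from $A'=A_s$. For $b\in B_s$ and $p\nmid m$ we then have $\rho_{mp}(b)=\rho_m(b)u_{s,p}(b)$. Now $xu\ge\min(x,1)+\min(u,1)-1$ for all $x,u\ge0$, and hence
\[ \psi(xu)\le(1-x)_++(1-u)_+=\psi(x)+(1-u)_+\qquad(x\ge\tfrac12,\ u\ge0).\]
It follows that
\begin{equation}\label{eq:fibres}
\Delta(m,p)\le\sum_{s\text{ good}}\frac{|B_s|}{|B|}\,\E_{b\in B_s}(1-u_{s,p}(b))_+.
\end{equation}

Each of $A_s$ and $B_s$ lies in a progression with common difference $m$ and at most $2N/m$ terms. We apply Proposition~\ref{prop:level1} for each good $s$, with $\mc{P}=\{p\le Y:p\nmid m\}$, with $X=2N/m$, and with an integer $r\ge1$ to be chosen. Write
\[ R=\frac{2N}{m}+Y^{2r},\qquad\Lambda:=\Big(\frac{Rm}{\alpha N}\Big)^{1/r}.\]
For good $s$ we have $R/|A_s|\le2Rm/|A|$. For the sets $B_s$, concavity gives
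\[ \sum_{s:B_s\ne\emptyset}\frac{|B_s|}{|B|}\Big(\frac{R}{|B_s|}\Big)^{1/2r}\le\Big(\frac{Rm}{|B|}\Big)^{1/2r}.\]
Since $|A|\ge\alpha N$ and $|A||B|\ge\alpha^2N^2$, summing \eqref{eq:fibres} over $p$ shows that the left side of \eqref{eq:one-prime} is
\[ \ll(r\Lambda/Y)^{1/2}+r\Lambda/Y.\]
It is also at most $1$, and so it is $\ll(r\Lambda/Y)^{1/2}$. It remains to choose $r$ so that
\begin{equation}\label{eq:choose-r}
r\Lambda/Y\ll L(mY/H)^t.
\end{equation}

Let $r_0$ be the largest integer with $Y^{2r_0}\le NY/m$. Since $mY\le N$ we have $r_0\ge1$, and by maximality
\begin{equation}\label{eq:r0}
\frac{N}{mY}<Y^{2r_0}\le\frac{NY}{m}.
\end{equation}

\emph{Case 1:} $r_0\le L+2$. Take $r=r_0$. By \eqref{eq:r0},
\[ \Big(\frac\Lambda Y\Big)^r=\frac{m}{\alpha N}\Big(\frac{2N}{mY^r}+Y^r\Big)\le\frac{3m}{\alpha N}\Big(\frac{NY}{m}\Big)^{1/2}=3\Big(\frac{mY}{H}\Big)^{1/2}.\]
The upper bound in \eqref{eq:r0} also gives $1/(2r)\ge t$. As $mY/H\le1$, we get $\Lambda/Y\le3(mY/H)^t$. This proves \eqref{eq:choose-r}.

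\emph{Case 2:} $r_0>L+2$. Take $r=\lceil L\rceil$. Then $r\le r_0-1$, so $Y^{2r}\le N/m$ and $\Lambda\le(3/\alpha)^{1/r}\le e$. On the other hand $(mY/H)^t\ge(NY)^{-t}=1/Y$. Again \eqref{eq:choose-r} follows.
\end{proof}

\subsection{Summing over scales}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Write $w(d):=\kappa^{\omega(d)}/d$. Given $d\in\mc{R}(z,D)$ and a prime $p\mid d$, factor $d=mpn$, where $m$ is the product of the prime factors of $d$ that are smaller than $p$. Telescoping from $\mc{E}(1)=0$ gives
\[ \mc{E}(d)\le\sum_{p\mid d}\Delta(m,p).\]

Let $Y$ run over the numbers $2^jz<2D$ with $j\ge1$. Each prime $p\in(z,D]$ lies in $(Y/2,Y]$ for exactly one such $Y$. For that $Y$, the integer $m$ belongs to
\[ \mc{M}_Y:=\{m\le2D/Y:m\text{ is squarefree and has all its prime factors in }(z,Y]\}.\]
Moreover $w(p)\le2\kappa/Y$. By \eqref{eq:mertens}, the sum of $w(n)$ over all possible $n$ is at most
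\[ \prod_{Y/2<q\le D}\Big(1+\frac\kappa q\Big)\ll\Big(\frac{\log D}{\log Y}\Big)^\kappa.\]
The hypothesis on $D$ implies that $2D\le H$, so Lemma~\ref{lem:one-prime} applies to every $m\in\mc{M}_Y$. We obtain
\begin{equation}\label{eq:scales}
\sum_{d\in\mc{R}(z,D)}w(d)\mc{E}(d)\ll L^{1/2}\sum_Y\Big(\frac{\log D}{\log Y}\Big)^\kappa\sum_{m\in\mc{M}_Y}w(m)\Big(\frac{mY}{H}\Big)^{t(Y)/2}.
\end{equation}

Suppose first that $\log Y\le\sqrt{\log N}$. Then $t=t(Y)\le1/\log Y$. Hence $Y^{t/2}\ll1$, and $p^{t/2}=1+O(\log p/\log Y)$ for $p\le Y$. By \eqref{eq:mertens},
\[ \sum_{m\in\mc{M}_Y}w(m)m^{t/2}\le\prod_{z<p\le Y}\Big(1+\frac{\kappa p^{t/2}}{p}\Big)\ll\Big(\frac{\log Y}{\log z}\Big)^\kappa.\]
Also $t\log N=\log Y-t\log Y\ge\log Y-1$, so $H^{-t/2}\ll Y^{-\delta/2}$. Since $\sum_YY^{-\delta/2}\ll\delta^{-1}z^{-\delta/2}$, these values of $Y$ contribute
\[ \ll\Big(\frac{\log D}{\log z}\Big)^\kappa\frac1\delta\Big(\frac{L}{z^\delta}\Big)^{1/2}\]
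to \eqref{eq:scales}.

Suppose next that $\log Y>\sqrt{\log N}$. Then $t\ge1/(2\sqrt{\log N})$. For $m\in\mc{M}_Y$ we have $mY/H\le2\exp(-(\log N)^{2/3})\le1$, and so
\[ (mY/H)^{t/2}\ll\exp\big(-\tfrac14(\log N)^{1/6}\big).\]
By \eqref{eq:mertens} again, $\sum_{m\in\mc{M}_Y}w(m)\ll(\log Y/\log z)^\kappa$. There are $O(\log N)$ values of $Y$, and $L\ll\log N$. This range therefore contributes
\[ \ll\Big(\frac{\log D}{\log z}\Big)^\kappa(\log N)^{3/2}\exp\big(-\tfrac14(\log N)^{1/6}\big)\ll\Big(\frac{\log D}{\log z}\Big)^\kappa\frac1{\log N}.\]
The two contributions together give \eqref{eq:equi}.
\end{proof}

\section{Sums over rough integers}\label{sec:rough}

One routine computation supplies the main term in both the lower and the upper bound. Call $\Omega\subseteq\R_{\ge0}^\kappa$ a \emph{down-set} if a point of $\Omega$ stays in $\Omega$ whenever one of its coordinates is replaced by a smaller nonnegative number.

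\begin{lemma}\label{lem:rough}
Let $z\ge2$ and $U\ge\log z$, and let $\Omega\subseteq[0,U]^\kappa$ be a closed down-set. Then
\[ \sum_{\substack{n_1,\dots,n_\kappa\ z\text{-rough}\\(\log n_1,\dots,\log n_\kappa)\in\Omega}}\frac1{n_1\cdots n_\kappa}=V(z)^\kappa\big(\vol(\Omega)+O_\kappa(U^{\kappa-1}\log z)\big).\]
\end{lemma}

\begin{proof}
Let $\nu$ be the measure which places mass $1/n$ at $\log n$ for each $z$-rough $n$. We have $\Phi(y,z)=1$ for $1\le y<z$, and Lemma~\ref{lem:fundamental} covers $y\ge z$. Since $V(z)\log z\asymp1$, partial summation gives
\[ \nu([0,\log x])=\frac{\Phi(x,z)}{x}+\int_1^x\frac{\Phi(y,z)}{y^2}\,dy=V(z)\log x+O(1)\qquad(x\ge1).\]

The sum in the lemma is $\nu^{\otimes\kappa}(\Omega)$. Replace the factors $\nu$, one at a time, by $V(z)$ times Lebesgue measure. Every nonempty section of $\Omega$ parallel to a coordinate axis is a closed interval starting at $0$, and on such an interval the two measures differ by $O(1)$. Both measures give $[0,U]$ mass $O(V(z)U)$. Each replacement thus causes an error $O_\kappa((V(z)U)^{\kappa-1})$, which is of the stated size.
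\end{proof}

\begin{lemma}\label{lem:squarefree}
For $D\ge z\ge2$,
\[ \sum_{d\in\mc{R}(z,D)}\frac{\kappa^{\omega(d)}}{d}=\frac{(V(z)\log D)^\kappa}{\kappa!}\Big(1+O_\kappa\Big(\frac1z+\frac{\log z}{\log D}\Big)\Big).\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of $\tau_\kappa(d)/d$ over all $z$-rough $d\le D$. Lemma~\ref{lem:rough}, applied to the simplex $x_1+\dots+x_\kappa\le\log D$, shows that $\Sigma$ satisfies the stated formula. For squarefree $d$ we have $\tau_\kappa(d)=\kappa^{\omega(d)}$. Since $\tau_\kappa(p^2n)\le\kappa^2\tau_\kappa(n)$, the remaining $d$ contribute at most $\kappa^2\Sigma\sum_{p>z}p^{-2}\ll_\kappa\Sigma/z$.
\end{proof}

\section{Completing the argument}\label{sec:complete}

Fix an integer $k\ge2$ and put $\kappa:=k-1$. Implied constants in this section may depend on $k$. Write
\[ T_k(A,B):=\E_{a\in A}\E_{b\in B}\tau_k(a+b).\]
Let $N\ge3$ and $N^{-1/2}<\alpha\le1$, and define $L$ and $\delta$ by \eqref{eq:params}. Note that $\log L>1$. We express error terms using
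\[ \eta:=\frac{\log\log(3L)}{\log L}.\]

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $A,B\subseteq[N]$ satisfy $|A||B|\ge\alpha^2N^2$, and suppose that $\delta\ge2(\log N)^{-1/3}$. Then
\begin{equation}\label{eq:lower-order}
T_k(A,B)\gg\Big(\frac{\delta^2\log N}{\log L}\Big)^\kappa.
\end{equation}
If also $\delta\ge\delta_0$ for some fixed $\delta_0>0$, then
\begin{equation}\label{eq:lower-sharp}
T_k(A,B)\ge\frac{1-O_{\delta_0}(\eta)}{\kappa!}\Big(\delta^2\cdot\frac{e^{-\gamma}\log N}{\log L}\Big)^\kappa.
\end{equation}
\end{proposition}

\begin{proof}
By symmetry we may assume that $|A|\ge|B|$. Let $K\ge2$ be a constant depending only on $k$, to be chosen shortly. Both claims are trivial for bounded $N$, since $T_k\ge1$ and $\eta$ is then bounded below. We therefore assume that $N$ is large in terms of $K$ and $k$. Set
\[ z:=\big(K\delta^{-2}L(\log L)^2\big)^{1/\delta},\qquad D:=N^\delta\exp(-(\log N)^{2/3}).\]

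We have $\delta^{-1}\ll L$. This is clear if $\delta\ge\frac12$, and otherwise $L\ge\frac14\log N$. Consequently
\begin{equation}\label{eq:z-D}
\log z\ll_K\delta^{-1}\log L,\qquad\log D\ge\tfrac12\delta\log N,\qquad\frac{\log z}{\log D}\ll_K(\log N)^{-1/4}.
\end{equation}
In particular $2\le z\le D$.

We start from $\tau_k(n)=\sum_{d\mid n}\tau_\kappa(d)$ and keep only the divisors in $\mc{R}(z,D)$. By \eqref{eq:rho},
\[ T_k(A,B)\ge\sum_{d\in\mc{R}(z,D)}\frac{\kappa^{\omega(d)}}{d}\E_{b\in B}\rho_d(b)\ge\sum_{d\in\mc{R}(z,D)}\frac{\kappa^{\omega(d)}}{d}\big(1-\E_{b\in B}(1-\rho_d(b))_+\big).\]
Our choice of $z$ makes $\delta^{-1}(L/z^\delta)^{1/2}$ equal to $K^{-1/2}/\log L$, and $1/z$ is smaller than this. Lemma~\ref{lem:squarefree} and Theorem~\ref{thm:equi} therefore give
\begin{equation}\label{eq:lower-main}
T_k(A,B)\ge\frac{(V(z)\log D)^\kappa}{\kappa!}\Big(1-O\Big(\frac{K^{-1/2}}{\log L}\Big)-O_K\big((\log N)^{-1/4}\big)\Big).
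\end{equation}
Fix $K$ so that the first error term is at most $\frac14$. For large $N$ the bracket is then at least $\frac12$, and \eqref{eq:lower-order} follows from \eqref{eq:z-D}.

If $\delta\ge\delta_0$ then
\[ \log z=(1+O_{\delta_0}(\eta))\,\delta^{-1}\log L,\qquad\log D=\big(1+O_{\delta_0}((\log N)^{-1/3})\big)\,\delta\log N.\]
Since $(\log N)^{-1/4}\ll1/\log L\ll\eta$, substituting these formulae and \eqref{eq:mertens} into \eqref{eq:lower-main} proves \eqref{eq:lower-sharp}.
\end{proof}

\subsection{The upper bound}
As recalled in the introduction, the order of magnitude of the next bound for $k=2$ goes back to S\'ark\"ozy and Stewart \cite{SS}. We give an example in which the constant can be read off.

\begin{proposition}\label{prop:upper}
There are $A,B\subseteq[N]$ with $|A|=|B|\ge\alpha N$ and
\[ T_k(A,B)\le\frac{1+O(\eta)}{\kappa!}\Big(\frac{1+\delta}{2}\cdot\frac{e^{-\gamma}\log N}{\log L}\Big)^\kappa.\]
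\end{proposition}

\begin{proof}
For bounded $L$ take $A=B=[N]$. Then $T_k(A,B)\le N^{-1}\sum_{n\le2N}\tau_k(n)\ll(\log N)^\kappa$, which suffices. Assume from now on that $L$ is large in terms of $k$, and put
\[ y:=L/\log L,\qquad W:=\prod_{p\le y}p,\qquad J:=\lceil\alpha N\rceil,\qquad x:=2JW.\]
Since $W\le4^y$, we have $JW\le32Ne^{-L}4^y\le N$. The sets
\[ A:=\{jW:1\le j\le J\},\qquad B:=\{jW+1:0\le j<J\}\]
therefore lie in $[N]$. Since $J\ge N^{1/2}$ and $\log W\ll\log N/\log L$,
\begin{equation}\label{eq:log-x}
\log x=\Big(1+O\Big(\frac1{\log L}\Big)\Big)\log J=\Big(1+O\Big(\frac1{\log L}\Big)\Big)\frac{1+\delta}{2}\log N.
\end{equation}

Every sum $a+b$ is at most $x$ and is congruent to $1$ modulo $W$, so all its divisors are $y$-rough. For $y$-rough $d$, the proportion of pairs $(a,b)$ with $d\mid a+b$ is at most $1/d+1/J$.

Given a factorisation of $a+b$ into $k$ factors, delete a largest factor. It occupied one of $k$ positions, and the remaining factors satisfy $n_1\cdots n_\kappa\max_in_i\le x$. Their product $d$ is then at most $x^{1-1/k}$, which is at most $J^{1-1/(2k)}$ by \eqref{eq:log-x}. Hence
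\[ T_k(A,B)\le k\big(1+J^{-1/(2k)}\big)\sum_{\substack{n_1,\dots,n_\kappa\ y\text{-rough}\\(\log n_1,\dots,\log n_\kappa)\in\Omega}}\frac1{n_1\cdots n_\kappa},\]
where $\Omega$ is the closed down-set
\[ \Omega:=\{s\in\R_{\ge0}^\kappa:s_1+\dots+s_\kappa+\max_is_i\le\log x\}.\]

To find its volume, adjoin the coordinate $s_k:=\log x-s_1-\dots-s_\kappa$. Then $\Omega$ is the part of the simplex $s_1,\dots,s_k\ge0$ on which $s_k$ is largest. By symmetry, $\vol(\Omega)=(\log x)^\kappa/(k\cdot\kappa!)$. Lemma~\ref{lem:rough} now gives
\[ T_k(A,B)\le\frac{(V(y)\log x)^\kappa}{\kappa!}\Big(1+O\Big(J^{-1/(2k)}+\frac{\log y}{\log x}\Big)\Big).\]
The error term here is $O(1/\log L)$, and $V(y)=(1+O(\eta))e^{-\gamma}/\log L$. Together with \eqref{eq:log-x}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=2$. The condition $\alpha\ge N^{-1/2+\eps}$ says that $\delta\ge2\eps$. The first assertion is trivial when $N$ is bounded in terms of $\eps$. For larger $N$ it follows from \eqref{eq:lower-order} and Proposition~\ref{prop:upper}.

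Under the hypotheses of the second assertion we have $\delta\to1$, $\eta\to0$ and $\log L\sim\log\log(1/\alpha)$. The lower bound \eqref{eq:lower-sharp} and the upper bound of Proposition~\ref{prop:upper} are then both asymptotic to $e^{-\gamma}\log N/\log\log(1/\alpha)$.
\end{proof}

\section{Limitations of the approach}\label{sec:limits}

Two familiar examples show that neither theorem extends to sets with $|A||B|=N^{1-o(1)}$.

\begin{proposition}\label{prop:limits}
Let $N\ge3$.
\begin{enumerate}
\item[\textup{(1)}] If $\alpha^2N^2$ is at most the number of primes up to $N$, then $M(N,\alpha)=2$.
\item[\textup{(2)}] Let $A=B$ be the set of squares in $[N]$, and let $\kappa=1$. If $z$ and $\log D/\log z$ are sufficiently large, then the left side of \eqref{eq:equi} is $\gg\log D/\log z$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), every sum $a+b$ has at least two divisors, and equality holds throughout when $A=\{p-1:p\le N\}$ and $B=\{1\}$.

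For (2), suppose that $d$ has a prime factor $p\equiv3\pmod4$. Then $\rho_d(b)=0$ for every $b\in B$ not divisible by $p$, so $\E_{b\in B}(1-\rho_d(b))_+\ge\frac23$. By Mertens' estimate for primes in progressions, the other $d\in\mc{R}(z,D)$ have reciprocal sum at most
\[ \prod_{\substack{z<p\le D\\p\equiv1\ (\mathrm{mod}\ 4)}}\Big(1+\frac1p\Big)\ll\Big(\frac{\log D}{\log z}\Big)^{1/2}.\]
The claim now follows from Lemma~\ref{lem:squarefree}.
\end{proof}

Two questions are not answered here. The first concerns the constant when $|A||B|\ge N^{1+\delta}$ with $0<\delta<1$ fixed. Propositions~\ref{prop:lower} and~\ref{prop:upper} place the minimum of $T(A,B)$ between $\delta^2-o(1)$ and $\frac{1+\delta}{2}+o(1)$ times $e^{-\gamma}\log N/\log\log N$, and we do not determine it further. One factor of $\delta$ in the lower bound comes from the restriction $D\le N^\delta$. The other arises because Theorem~\ref{thm:equi} says nothing about the primes between $\log N$ and $(\log N)^{1/\delta}$.

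The second concerns sets of equal size below $N^{1/2}$. The example in Proposition~\ref{prop:limits}(1) is very unbalanced, and Theorem~\ref{thm:main} may well have an analogue for $|A|=|B|=N^{0.49}$. However, even the bound $T(A,B)>2$ for such sets is equivalent to the assertion that $A+B$ contains a composite number, which is a problem recorded by Green \cite[Problem~58]{Green}.

\end{document}
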